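\documentclass[pra,aps,twocolumn,eqsecnum,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sech}{\,\mathrm{sech}\,}

\begin{document}
\title{Optimal spatial selectivity of a two-qubit Rydberg quantum gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best dependence of fidelity on interatomic distance that any pulse sequence can give to a Rydberg CZ gate in which one qubit state is driven. The gate must work for $R_1\le R\le R_2$ and leave atoms separated by more than $D$ unchanged. For a van der Waals interaction of one sign and arbitrary Zeeman structure, we bound the worst-case error from below by a function of $\lambda=(R_2^6-R_1^6)/(D^6-R_1^6)$ alone, whatever the laser power and gate duration. This function is given exactly by a conformal map and behaves as $3\lambda/16$ for small $\lambda$. It is optimal, since global pulses on a single Rydberg level approach it arbitrarily closely. We also show that a finite distance tolerance forces an error scaling as the $2/3$ power of the Rydberg decay rate. Finally, we overcome the selectivity limit by combining a repulsive and an attractive level, for which $n$ analytic pulses give a coherent error of about $\frac34(\lambda/2)^n$.
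\end{abstract}
\maketitle

\section{Introduction}\label{Section_I}

Arrays of neutral atoms are among the leading platforms for quantum computing. Their entangling gates rely on the Rydberg blockade \cite{Jaksch2000} and can be applied to many pairs at once with global laser pulses \cite{Levine2019,Jandura2022,Evered2023}. Such a pulse has two tasks. It should entangle neighboring atoms although their separation is not known exactly, and it should not entangle atoms that belong to different pairs. Both tasks concern the dependence of the gate on the interatomic distance.

Vybornyi \textit{et al.}\ \cite{Vybornyi2022} computed this dependence numerically for the protocol of Levine \textit{et al.}\ \cite{Levine2019}. They considered the $70s$ and $70d$ levels of $^{87}$Rb and represented the Zeeman structure by the mean blockade shift of \cite{Walker2008}. Later work reduced the sensitivity to distance by numerical pulse optimization \cite{Mohan2023,Cole2025} or by control of the atomic motion \cite{Magro2026}. The crosstalk caused by the van der Waals tail was studied in \cite{Li2026}, and distance-selective dressed potentials were proposed in \cite{Khazali2025}.

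The known limits that hold for all pulses refer to a given interaction strength $V$. The error due to a decay rate $\Gamma$ is at least $(1+\pi/2)\Gamma/V$ \cite{Doultsinos2025}, with related bounds for F\"orster resonances \cite{Norrell2026} and for perfect blockade \cite{Zhao2026}. It is also known that a gate driving only one qubit state cannot be insensitive to laser detuning, because the corresponding perturbation is a positive operator \cite{Jandura2023,Bataille2026}. To our knowledge, the best attainable dependence on distance has not been determined.

In this article we solve that problem. In contrast to \cite{Vybornyi2022}, we optimize over all pulse sequences, and our lower bounds keep the full multilevel interaction. Positivity again plays the central role: it makes the gate amplitude a bounded analytic function of $R^{-6}$. This gives the exact optimum for the two tasks above. It also gives a decay bound that is parametrically stronger than that of \cite{Doultsinos2025} once a range of distances must be tolerated. The same analysis shows how to get past the optimum by using interactions of both signs.

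The paper has the following structure. Section~\ref{Section_II} defines the protocols and derives the two properties of the dynamics that we need. The exact optimum is found in Sec.~\ref{Section_IIIA} and estimated in elementary terms in Sec.~\ref{Section_IIIB}. Radiative decay is treated in Sec.~\ref{Section_IIIC}, explicit pulses in Sec.~\ref{Section_IIID}, and the angular dependence in Sec.~\ref{Section_IIIE}.

\section{Rydberg CZ gate with arbitrary driving}\label{Section_II}
\subsection{Protocol description}\label{Section_IIA}

\noindent Two atoms $A$ and $B$ with qubit states $\ket{a}$ and $\ket{b}$ are at rest at a distance $R$, and the interatomic axis makes an angle $\theta$ with the quantization axis. With $\hbar=1$, the Hamiltonian is
\begin{equation}
\hat H(t)=\hat H_A(t)+\hat H_B(t)+x\,\hat C(\theta),\qquad x=R^{-6}.
\label{ham}
\end{equation}
The Hermitian van der Waals operator $\hat C$ acts only when both atoms are in Rydberg states. Each atom may have any finite number of levels. The controls $\hat H_{A,B}(t)$ are piecewise continuous and independent of $R$. They may differ between the atoms, and their strength and finite duration are unrestricted. They may include an anti-Hermitian decay term, in which case every decay event counts as a loss. Final single-qubit phase corrections are part of the sequence.

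We make two assumptions:
\begin{enumerate}
\item[(i)] The state $\ket a$ is a spectator. It is coupled to no other level and defines the zero of energy.
\item[(ii)] The interaction has one sign, that is, $\hat C\ge0$ or $\hat C\le 0$.
\end{enumerate}
They hold for the gates of \cite{Jaksch2000,Levine2019,Jandura2022} with a van der Waals shift. Appendix~\ref{appB} verifies (ii) for both Zeeman-degenerate manifolds of \cite{Vybornyi2022}.

By (i), the evolution operator projected on the basis $\ket{a,a},\ket{a,b},\ket{b,a},\ket{b,b}$ is
\begin{equation}
{\rm diag}\big(1,\,u_B,\,u_A,\,g(x)\big),\qquad g(0)=u_Au_B,
\end{equation}
where the single-atom amplitudes $u_{A,B}$ do not depend on $x$. Following \cite{Vybornyi2022}, we evaluate the fidelity ${\cal F}$ for both atoms prepared in $(\ket a+\ket b)/\sqrt2$. The errors $1-{\cal F}$ with respect to ${\rm CZ}={\rm diag}(1,1,1,-1)$ and to the identity are, respectively,
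\begin{equation}
\E=1-\frac{|s-g(x)|^2}{16},\qquad
\E_0=1-\frac{|s+g(x)|^2}{16},
\label{errors}
\end{equation}
where $s=1+u_A+u_B$.

We fix the direction $\theta$ and three distances $0<R_1<R_2<D$. The gate error $\E$ should be small on the interval $J=[R_2^{-6},R_1^{-6}]$, and the crosstalk error $\E_0$ on $J_0=[0,D^{-6}]$. The cross ratio of these intervals is
\begin{equation}
\lambda=\frac{R_2^6-R_1^6}{D^6-R_1^6}\equiv\sin^2\beta,\qquad 0<\beta<\frac\pi2 .
\label{lambda}
\end{equation}
Lower bounds for this problem also constrain arrays, because any two atoms obey (\ref{ham}) when all the others are in $\ket a$.

\subsection{Dipole interaction and analyticity}\label{Section_IIB}

\noindent The Dyson series shows that $g(x)$ is an entire function of $x$. If $\hat C\ge0$, a negative imaginary part of $x$ only adds loss to (\ref{ham}), so that
\begin{equation}
|g(x)|\le1\qquad\text{for }\im x\le0 .
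\label{schur}
\end{equation}
If $\hat C\le0$, we replace $g(x)$ by $g(x^*)^*$ and $s$ by $s^*$, which leaves (\ref{errors}) unchanged. We may therefore take $\hat C\ge0$ in all lower bounds.

Let $f=g\,{\rm e}^{-i\arg s}$. Since $|s|\le3$ and $|f|\le 1$, we have $\big||s|\mp f\big|\le|3\mp f|$, and hence
\begin{equation}
\E\ge1-\frac{|3-f|^2}{16},\qquad \E_0\ge1-\frac{|3+f|^2}{16}.
\label{errorsf}
\end{equation}
Both are equalities when $u_A=u_B=1$.

It is convenient to pass to the unit disk. By (\ref{lambda}), there is a M\"obius map $\zeta(x)$ of the lower half-plane onto $|\zeta|<1$ that sends $J_0$ to the \textit{right arc} $|\arg\zeta|\le\beta$ and $J$ to the \textit{left arc} $|\arg(-\zeta)|\le\beta$ of the unit circle.

\subsection{Effective two-level dynamics}\label{Section_IIC}

\noindent Our constructions use a lossless Rydberg level $\ket r$ with an isolated pair state,
\begin{equation}
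x\hat C=V\ket{r,r}\bra{r,r},\qquad V=C/R^6 .
\label{single}
\end{equation}
We show that global pulses then generate, on the span of $\ket{b,b}$ and $\ket{r,r}$, any Hamiltonian of the form
\begin{equation}
\hat H_{\rm eff}(t)=V\ket{v(t)}\bra{v(t)},
\label{heff}
\end{equation}
where $\ket{v(t)}$ is a unit vector independent of $V$.

Write $\ket v=\cos\alpha\ket{b,b}+{\rm e}^{i\varphi}\sin\alpha\ket{r,r}$ with $0\le\alpha\le\pi/2$, and define the single-atom states
\begin{equation}
\ket{n_\pm}=\frac{\sqrt{\cos\alpha}\,\ket b\pm{\rm e}^{i\varphi/2}\sqrt{\sin\alpha}\,\ket r}{\sqrt{\cos\alpha+\sin\alpha}} .
\end{equation}
Apply a short global pulse that takes $\ket{n_\pm}$ to $\ket r$, wait, and undo the pulse. This restores a single atom exactly, so $u_A=u_B=1$. The pair evolves during the wait with the Hamiltonian $V\hat\Pi_\pm$, where $\hat\Pi_\pm$ projects on $\ket{n_\pm,n_\pm}$. With $\ket W=(\ket{b,r}+\ket{r,b})/\sqrt2$, direct expansion gives
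\begin{equation}
\frac{\hat\Pi_++\hat\Pi_-}{2}=\frac{\ket v\bra v+\sin2\alpha\,\ket W\bra W}{1+\sin2\alpha}.
\end{equation}

As in average Hamiltonian theory \cite{Haeberlen1968}, we alternate the two signs $N$ times, with a total waiting time $\tau(1+\sin2\alpha)$. By the Trotter formula this gives $\exp(-iV\tau\ket v\bra v)$ on the span of $\ket{b,b}$ and $\ket{r,r}$, with an error $O(V^2\tau^2/N)$. Pulses of total length $t_p$ add an error of at most $|V|t_p$. Concatenating such steps approximates (\ref{heff}) over any finite time, uniformly on any bounded range of $V$.

\section{Results and discussion}\label{Section_III}

\subsection{Optimal fidelity profile}\label{Section_IIIA}

\noindent For error levels $0<\epsilon,\epsilon_0<3/8$, let $Q$ be the region of the complex $w$ plane defined by
\begin{gather}
|w|<1,\qquad |3-w|<4\sqrt{1-\epsilon},\nonumber\\
|3+w|<4\sqrt{1-\epsilon_0}.
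\label{Q}
\end{gather}
This is the unit disk with a crescent removed near each of the points $-1$ and $+1$. Its top and bottom sides lie on the unit circle. Its corners are $-{\rm e}^{\pm i\delta}$ and ${\rm e}^{\pm i\delta_0}$, where
\begin{equation}
\epsilon=\tfrac34\sin^2(\delta/2),\qquad \epsilon_0=\tfrac34\sin^2(\delta_0/2),
\label{delta}
\end{equation}
and $\delta,\delta_0<\pi/2$. For exactly one value of $\beta$ there is a conformal map $f_*$ of the unit disk onto $Q$, continuous up to the boundary, that takes the left and right arcs onto the left and right sides of $Q$ \cite{Pommerenke1992}. We denote the corresponding $\sin^2\beta$ by $\Lambda(\epsilon,\epsilon_0)$.

Our main result is that this number decides which errors are attainable.
\begin{enumerate}
\item[(a)] \textit{If $\lambda\ge\Lambda(\epsilon,\epsilon_0)$, no protocol obeying} (i) \textit{and} (ii) \textit{has both $\E<\epsilon$ throughout $J$ and $\E_0<\epsilon_0$ throughout $J_0$.}
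\item[(b)] \textit{If $\lambda\le\Lambda(\epsilon,\epsilon_0)$, then for every $\eta>0$ a finite sequence of global pulses with the interaction} (\ref{single}) \textit{has $\E\le\epsilon+\eta$ on $J$ and $\E_0\le\epsilon_0+\eta$ on $J_0$.}
\end{enumerate}

We prove (a) by a winding-number argument, of the kind used in optimization over analytic functions \cite{Helton1986}. Suppose that such a protocol exists. By increasing $R_1$ we may assume $\lambda=\Lambda$. Regard $f$ as a function of $\zeta$ and replace it by $f(\varrho\zeta)$, with $\varrho<1$ so close to unity that the strict inequalities persist. The function is not constant, so now $|f|<1$ on the closed disk. By (\ref{errorsf}), it maps the left and right arcs into the interiors of the left and right crescents. On the two remaining arcs $|f|<1=|f_*|$. Thus $f_*-f$ does not vanish on the unit circle.

The interior of each crescent is contractible. We can therefore deform the boundary values of $f$ on the left and right arcs, within these interiors, to real constants $-c_0$ and $+c_0$ with $c_0$ close to one. On the other two arcs the curve follows its endpoints inside the open unit disk, and is then straightened to the real segment between them. The difference $f_*-f$ stays nonzero throughout, so its winding number is unchanged.

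After the deformation, the real part of the difference is negative on the right arc and positive on the left arc. Its imaginary part is positive on the upper arc and negative on the lower arc. The function $-\zeta^*$ has the same four signs, so linear interpolation between the two curves avoids zero. The winding number is therefore $-1$. But the original $f_*-f$ is analytic in the disk, and its winding number counts its zeros. This contradiction proves (a).

For (b), we decrease $D$ until $\lambda=\Lambda$. With $s=3$, the amplitude $f_*(\zeta(x))$ would give $\E=\epsilon$ on all of $J$ and $\E_0=\epsilon_0$ on all of $J_0$. It has unit modulus at $x=0$, which is mapped to a corner of $Q$. Appendix~\ref{appA} shows that global pulses reproduce the worst-case errors of any such amplitude to within $\eta$, which proves (b).

Let $\epsilon_{\min}$ be the infimum, over all protocols obeying (i) and (ii), of the larger of $\max_J\E$ and $\max_{J_0}\E_0$. By Rad\'o's continuity theorem for conformal maps \cite{Pommerenke1992}, $\Lambda(\epsilon,\epsilon)$ runs continuously from $0$ to $1$ as $\epsilon$ goes from $0$ to $3/8$. Statements (a) and (b) then identify $\epsilon_{\min}$ as the unique solution of
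\begin{equation}
\Lambda(\epsilon_{\min},\epsilon_{\min})=\lambda .
\label{exact}
\end{equation}
The optimum depends on geometry alone. Neither a larger $C_6$ coefficient nor a more elaborate level structure can improve it.

\subsection{Explicit error floor}\label{Section_IIIB}

\noindent Let $h(w)$ be the harmonic measure of the arc $|\arg(-w)|\le\delta$ in the unit disk. It equals $(\gamma_w-\delta)/\pi$, where $\gamma_w$ is the angle that the arc subtends at $w$ \cite{Garnett2005}. Hence $h\ge1-\delta/\pi$ for $\re w\le-\cos\delta$. For $\delta<\pi/2$ we also have $h\le\delta/\pi$ whenever $\re w\ge0$, since the level line $h=\delta/\pi$ is a circular arc tangent to the imaginary axis at the origin.

Suppose that $\re f\le-\cos\delta$ on $J$ and that $f$ is not constant. The function $h(f(x))$ is positive and harmonic for $\im x<0$. The maximum principle gives\footnote{If $f$ reaches an endpoint of the arc, we first take a slightly larger $\delta$ and then pass to the limit.}
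\begin{equation}
h(f(x))\ge(1-\delta/\pi)\,h_J(x),
\label{maxprin}
\end{equation}
where $\pi h_J(x)$ is the angle that $J$ subtends at $x$.

Now let both errors be at most $\epsilon=\frac34\sin^2(\delta/2)<3/8$. Since $|3\mp f|^2\le10\mp6\,\re f$, Eq.~(\ref{errorsf}) gives $\re f\le-\cos\delta$ on $J$ and $\re f\ge\cos\delta$ on $J_0$. At the point $\zeta=0$, both intervals have harmonic measure $\beta/\pi$. If $\re f\ge0$ there, we apply (\ref{maxprin}). Otherwise we apply it to $-f$ and $J_0$. In either case $\delta\ge(1-\delta/\pi)\beta$.

In the opposite direction, the amplitude $\zeta(x)$ has worst-case errors corresponding to $\delta=\beta$, and Appendix~\ref{appA} applies to it. We conclude that
\begin{equation}
\frac34\sin^2\frac{\pi\beta}{2(\pi+\beta)}\le\epsilon_{\min}\le\frac34\sin^2\frac\beta2 ,
\label{twosided}
\end{equation}
and in particular
\begin{equation}
\epsilon_{\min}=\frac{3}{16}\,\frac{R_2^6-R_1^6}{D^6-R_1^6}\left[1+O(\sqrt\lambda)\right].
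\label{floor}
\end{equation}

For a wide window, $R_1^6\ll R_2^6$, and $D=2R_2$, Eq.~(\ref{twosided}) places $\epsilon_{\min}$ between $2.7\times10^{-3}$ and $3.0\times10^{-3}$. An error of $10^{-4}$ over such a window requires $D\ge3.5R_2$ for every pulse shape.

\subsection{Radiative decay}\label{Section_IIIC}

\noindent We now drop the crosstalk requirement and let every Rydberg state decay at a rate of at least $\Gamma$. Put $V_{1,2}=\|\hat C\|/R_{1,2}^6$ and
\begin{equation}
G=\Gamma\left(\frac1{V_2}-\frac1{V_1}\right).
\end{equation}
We show that, for $\Gamma/V_2\to0$ and uniformly over all protocols obeying (i) and (ii),
\begin{equation}
\max_J\E\ge[1-o(1)]\,\frac{3^{4/3}}{4}\,G^{2/3}.
\label{decay}
\end{equation}

Let $\epsilon=\max_J\E$. We may assume $\epsilon\le2G^{2/3}$, so that $\epsilon\to0$. Then $|s|\to3$, and $u_A$, $u_B$ and $f(0)$ all tend to one. With $L=1-|f(0)|^2$ we have
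\begin{equation}
|s|\le2+|u_Au_B|\le3-L/2\equiv\sigma .
\end{equation}
As in (\ref{errorsf}), it follows that $|\sigma-f|^2\ge16(1-\epsilon)$ on $J$. Define $\delta$ by $16(1-\epsilon)=\sigma^2+1+2\sigma\cos\delta$. Then $\re f\le-\cos\delta$ on $J$, and
\begin{equation}
\epsilon=[1+o(1)]\left(\frac L4+\frac{3\delta^2}{16}\right).
\label{budget}
\end{equation}

A doubly excited amplitude decays at a rate of at least $\Gamma$. Therefore (\ref{schur}) extends to $\im x\le\gamma\equiv\Gamma/\|\hat C\|$, and $h(f(x))$ is positive and harmonic in this larger half-plane. Harnack's inequality, followed by (\ref{maxprin}) at $x=-iy$, gives
\begin{align}
h(f(0))&\ge\frac{\gamma}{\gamma+y}\,h(f(-iy))\nonumber\\
&\ge\frac{\gamma}{\gamma+y}\left(1-\frac\delta\pi\right)\frac{y\,(R_2^6-R_1^6)}{\pi(1+y^2R_2^{12})} .
\end{align}
Here we used $\pi h_J(-iy)=\arctan(yR_2^6)-\arctan(yR_1^6)$. For $y=(\gamma/R_2^6)^{1/2}$ the right-hand side is $[1-o(1)]G/\pi$. Since $f(0)\to1$, the Poisson formula gives $[1+o(1)]L\delta/4\pi$ for the left-hand side. Thus $L\delta\ge[4-o(1)]G$. Under this constraint (\ref{budget}) is smallest at $\delta^3\simeq8G/3$, which yields (\ref{decay}).

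At fixed $R_1/R_2$ the exponent is optimal. With the interaction (\ref{single}), the $\pi$--$2\pi$--$\pi$ gate at Rabi frequency $\Omega$ has an error $O(\Omega^2/V_2^2)+O(\Gamma/\Omega)$ for all $R\le R_2$, whose minimum scales as $(\Gamma/V_2)^{2/3}$ \cite{Zhang2012}. When the distance is known exactly, this scaling is a feature of that particular protocol and can be improved to a linear one \cite{Doultsinos2025,Saffman2026}. Equation~(\ref{decay}) shows that it cannot be improved when a range of distances must be tolerated. For $\Gamma/V=2\times10^{-5}$ and a tolerance of $\pm2\%$ in $R$, its leading term is $3.1\times10^{-4}$. This is six times the bound $(1+\pi/2)\Gamma/V$.

\subsection{Analytic pulses and interactions of both signs}\label{Section_IIID}

\noindent We return to lossless dynamics. For $p=\omega+i\kappa$ with $\kappa>0$, consider (\ref{heff}) with the following components in the basis $\ket{b,b},\ket{r,r}$:
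\begin{align}
\ket v&=\frac1{|p|}\big(\kappa\sech\kappa t,\ {\rm e}^{-i\omega t}(\omega-i\kappa\tanh\kappa t)\big),\nonumber\\
\ket\chi&=\frac{\kappa}{p^*}\big(i(1+\tanh\kappa t),\ -{\rm e}^{-i\omega t}\sech\kappa t\big).
\end{align}
If $v_0$ is the first component of $\ket v$, then $\langle v\ket\chi=-v_0$ and $i\partial_t\ket\chi=-pv_0\ket v$. It follows that
\begin{equation}
\ket{\psi(t)}=\ket{b,b}+\frac{V}{V-p}\ket{\chi(t)}
\label{solution}
\end{equation}
solves the Schr\"odinger equation for every real $V$. The pair returns to $\ket{b,b}$ at every distance, with the amplitude
\begin{equation}
g_p=\frac{1-V/p^*}{1-V/p}=\frac{R^6-C/p^*}{R^6-C/p}.
\label{gp}
\end{equation}
Since $|V/(V-p)|\le|p|/\kappa$, truncation to $|t|\le T/2$ changes the final state by at most $4{\rm e}^{-\kappa T/2}$.

This is the transitionless pulse of Rosen and Zener \cite{Rosen1932}, known for phase gates in solid-state qubits \cite{Economou2006,Barron2020}, written in the interaction picture. Section~\ref{Section_IIC} turns it into a global sequence. With individual addressing no fast pulses are needed. One excites atom $A$, drives atom $B$ with Rabi frequency $2\kappa\sech\kappa t$ and detuning $\omega$, and de-excites $A$. The Rosen--Zener amplitude $(V-p^*)/(V-p)$ becomes (\ref{gp}) after the single-qubit phases are corrected.

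Now let two Rydberg levels of type (\ref{single}) be available, with known coefficients $C_+>0$ and $C_-<0$. The $s$ and $d$ levels of rubidium offer such a pair \cite{Doultsinos2024}, and opposite signs were used earlier for a spin-echo gate \cite{Shi2018}. Define
\begin{gather}
c=\frac{R^6-R_*^6}{\ell^6},\qquad R_*^6=\frac{R_1^6+R_2^6}2,\nonumber\\
\ell^{12}=(R_2^6-R_*^6)(D^6-R_*^6).
\end{gather}
The roots $c_k=\exp[i\pi(4k-1)/2n]$, $k=0,\dots,n-1$, of $c^n=-i$ are never real. For each root we apply one pulse with
\begin{equation}
p_k=\frac{C_\pm}{R_*^6+\ell^6c_k},
\end{equation}
using the repulsive level if $\im c_k<0$ and the attractive level otherwise. This choice ensures $\im p_k>0$.

The $k$th pulse contributes the factor $(c-c_k^*)/(c-c_k)$, so the whole sequence has $g=(c^n-i)/(c^n+i)$. At all distances,
\begin{equation}
\E=\frac34\,\frac{c^{2n}}{1+c^{2n}},\qquad \E_0=\frac34\,\frac1{1+c^{2n}} .
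\label{profile}
\end{equation}
This is the response of a Butterworth filter \cite{Butterworth1930} in the variable $R^6$. We have $c^2\le\lambda/(2-\lambda)$ on $J$ and $c^2\ge(2-\lambda)/\lambda$ on $J_0$, so both worst-case errors equal
\begin{equation}
\epsilon_n=\frac34\,\frac{\lambda^n}{\lambda^n+(2-\lambda)^n}.
\label{epsn}
\end{equation}

A single pulse uses one level and gives $\epsilon_1=3\lambda/8$, about twice the optimum (\ref{floor}). For $n\ge2$ assumption (ii) no longer holds, and the floor disappears. In the example $\lambda=1/64$ above, $\epsilon_2=4.6\times10^{-5}$ and $\epsilon_3=3.7\times10^{-7}$. Two pulses thus give a coherent error 58 times smaller than any protocol obeying (i) and (ii). In an experiment, the decay during pulses lasting several times $1/\im p_k$ must be added to these figures.

\subsection{Angular dependence}\label{Section_IIIE}

\noindent It was suggested in \cite{Vybornyi2022} that the anisotropy of $d$ states could help to address atoms selectively. A local version of our bound quantifies this. Consider a lossless protocol obeying (i) and (ii) that is an exact CZ gate at $(R,\theta)$. Let $\ket{\psi(t)}$ and $\ket{\psi_0(t)}$ evolve from $\ket{b,b}$ with and without the interaction, and define
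\begin{equation}
\Phi=x\!\int\!\bra\psi\hat C\ket\psi\,dt,\qquad
\Phi_0=x\!\int\!\bra{\psi_0}\hat C\ket{\psi_0}\,dt .
\end{equation}
The overlap $\langle\psi_0\ket\psi$ changes from $1$ to $-1$ at the rate $-ix\bra{\psi_0}\hat C\ket\psi$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\Phi\,\Phi_0\ge4 .
\label{julia}
\end{equation}
This is a dynamical form of a classical consequence of Julia's lemma on boundary derivatives \cite{Cowen1982}.

Write $g={\rm e}^{-i\phi}$. First-order perturbation theory shows that $\Phi/x$ and $\Phi_0/x$ are the slopes $\partial\phi/\partial x$ at the working point and at infinite separation. The single pulse of Sec.~\ref{Section_IIID} has $\cot(\phi/2)=c$. At $R=R_*$ this gives $\Phi=2R_*^6/\ell^6$ and $\Phi_0=2\ell^6/R_*^6$, so it saturates (\ref{julia}).

For comparison, the protocol of \cite{Levine2019} uses two pulses with detuning $\Delta=0.3774\,\Omega$ and length $\tau=2\pi/\sqrt{2\Omega^2+\Delta^2}$. For (\ref{single}) with $V\gg\Omega$, adiabatic elimination of $\ket{r,r}$ gives $\Phi=\Omega^4\tau/[V(2\Omega^2+\Delta^2)]=2.00\,\Omega/V$. The single-atom Rabi population $P(t)$ gives $\Phi_0=2V\int_0^\tau P^2dt=3.20\,V/\Omega$. The product is $6.4$, or $1.6$ times the optimum.

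In the schemes of \cite{Vybornyi2022} an isolated atom is excited to one bright state $\ket r$. Then $\Phi_0$ is proportional to $\bar C(\theta)=\bra{r,r}\hat C(\theta)\ket{r,r}$. The first-order crosstalk phase $\phi_0$ of a distant pair at $(D,\theta')$ consequently obeys
\begin{equation}
\left|\phi_0(D,\theta')\;R\frac{\partial\phi}{\partial R}\right|\ge24\left(\frac RD\right)^6\frac{\bar C(\theta')}{\bar C(\theta)} .
\label{angular}
\end{equation}
Appendix~\ref{appB} shows that $\bar C$ is exactly isotropic for the $70s$ scheme, while for the $70d$ scheme
\begin{equation}
\bar C(\theta)\propto1+0.35\cos^2\theta+0.69\cos^4\theta .
\label{cd}
\end{equation}
The best orientation therefore lowers the bound (\ref{angular}) by a factor of only $2.05$. The same gain follows from increasing $D$ by $13\%$.

\section{Conclusions}

\noindent We have determined the optimal distance dependence of a Rydberg CZ gate with a spectator qubit state and a van der Waals interaction of one sign. The smallest worst-case error is given by (\ref{exact}). It depends only on the geometric ratio $\lambda$ and is close to $3\lambda/16$ for well separated pairs. With radiative decay, a finite distance tolerance also enforces the $2/3$ power law (\ref{decay}). Both lower bounds hold for arbitrary Zeeman structure and arbitrary pulses.

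The anisotropy of the $70d$ state changes the trade-off between position sensitivity and crosstalk only modestly. The sign of the $d$-state interaction is more useful: an attractive level combined with a repulsive one makes the coherent error fall exponentially with the number of pulses.

Our bounds assume static atoms and the $R^{-6}$ law, and they do not cover protocols that drive both qubit states. The constructions concern two atoms with isolated pair states, and their global versions need Rabi frequencies well above the interaction shift. The optimum at limited laser power, and with many pairs excited at once, remains open.

\appendix
\section{Synthesis of a given profile by global pulses}\label{appA}

\noindent We use (\ref{single}) with $C>0$ and take $V$, in arbitrary fixed units, as the variable. The case $C<0$ follows by complex conjugation. Let $f(V)$ be analytic for $\im V<0$ and continuous up to the real axis, with $|f|\le1$ and $f(0)={\rm e}^{i\vartheta}$, $|\vartheta|\le\pi$. We construct global pulses whose worst-case errors on $J$ and $J_0$ exceed those given by the right-hand sides of (\ref{errorsf}) by an arbitrarily small amount.

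First we move the value at the origin to one. For a small $\nu>0$ let $q=[iV/(1+iV)]^\nu$. In the closed lower half-plane $|q|\le1$ and $|\arg q|\le\pi\nu/2$. Set
\begin{equation}
f_\nu=f\exp\left[-i\vartheta(1-q)-|\vartheta|\,q\tan\frac{\pi\nu}2\right].
\end{equation}
The exponent has a nonpositive real part, so $|f_\nu|\le1$, and $f_\nu(0)=1$. Choose $V_0>0$ so small that $f$ is close to ${\rm e}^{i\vartheta}$ on $[0,V_0]$, and let $\nu\to0$. For $V\ge V_0$, $f_\nu$ tends to $f$ uniformly. For $0\le V\le V_0$ it is close to ${\rm e}^{i\vartheta|q|}$, whose crosstalk error is no larger than that of $f(0)$.

Next we pass to a polynomial in $z={\rm e}^{-iV\tau}$. The function $f_\nu\big(i(z-1)/\tau\big)$ is analytic for $|z|<1$, continuous for $|z|\le1$, and bounded by one. For $\tau\to0$ it tends to $f_\nu(V)$ uniformly on bounded real intervals. The Fej\'er means of its Taylor series converge uniformly and are also bounded by one. We thus obtain a polynomial $Y(z)$ with $|Y|\le1$ on the unit circle that is arbitrarily close to $f_\nu$ on $J\cup J_0$.

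Finally, we factorize $Y$ by the standard recursion of pulse design and quantum signal processing \cite{Pauly1991,Haah2019}. The Fej\'er--Riesz theorem provides a polynomial $Z$ with $|Y|^2+|Z|^2=1$ on the circle. Write $\ket{\Psi(z)}=(Y,Z)=\sum_{k=0}^N\ket{\Psi_k}z^k$ with $\ket{\Psi_N}\ne0$. For $N\ge1$, normalization requires $\langle\Psi_0\ket{\Psi_N}=0$. If $\ket{v_N}$ is the unit vector along $\ket{\Psi_N}$, multiplication by $1+(z^{-1}-1)\ket{v_N}\bra{v_N}$ gives a normalized polynomial vector of lower degree. Repeating this step yields
\begin{equation}
\ket{\Psi(z)}=\prod_k\exp\big(-iV\tau\ket{v_k}\bra{v_k}\big)\ket{\Psi(1)} .
\end{equation}
Since $Y(1)$ is arbitrarily close to one, $\ket{\Psi(1)}$ is arbitrarily close to $\ket{b,b}$. Each factor is realized by the global pulses of Sec.~\ref{Section_IIC} with $s=3$, which completes the construction. We make no claim that these sequences are short.

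\section{Interaction operator of the Rydberg $s$ and $d$ manifolds}\label{appB}

\noindent We write $\hat C=\sum_kC_6^{(k)}\hat{\cal D}_k$ \cite{Walker2008}. For a channel with intermediate fine-structure levels $\mu$ and $\mu'$, and with the quantization axis along the interatomic axis, we use
\begin{gather}
\hat{\cal D}=\hat M_{\mu\mu'}^\dagger\hat M_{\mu\mu'}+\hat M_{\mu'\mu}^\dagger\hat M_{\mu'\mu},\nonumber\\
\hat M_{\mu\mu'}=2\hat t^{\mu}_0\otimes\hat t^{\mu'}_0+\hat t^{\mu}_{1}\otimes\hat t^{\mu'}_{-1}+\hat t^{\mu}_{-1}\otimes\hat t^{\mu'}_{1},\nonumber\\
\hat t^\mu_q\ket{j,m}=\sqrt{w_\mu\frac{2j+1}{2j_\mu+1}}\;C^{j_\mu\,m+q}_{jm\,1q}\ket{j_\mu,m+q}.
\label{dk}
\end{gather}
The $\hat t_q^\mu$ are the components of the unit position vector projected on level $\mu$, and $\sum_q\hat t^{\mu\dagger}_q\hat t^\mu_q=w_\mu$ is the angular weight of that level. All coefficients $C_6^{(k)}$ are taken from \cite{Vybornyi2022} and quoted in GHz$\cdot\mu$m$^6$.

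For $70s_{1/2}$ the three coefficients are positive, so $\hat C\ge0$. For $70d_{3/2}$ the weights of $p_{1/2}$, $p_{3/2}$ and $f_{5/2}$ are $1/3$, $1/15$ and $3/5$, and the channels are
\begin{equation}
\begin{array}{llr@{\qquad}llr}
1.&p_{3/2}p_{3/2}&68,&4.&p_{3/2}f_{5/2}&-2827,\\
2.&p_{3/2}p_{1/2}&57,&5.&p_{1/2}f_{5/2}&-6070,\\
3.&p_{1/2}p_{1/2}&57,&6.&f_{5/2}f_{5/2}&-32.
\end{array}
\label{channels}
\end{equation}
The Cauchy--Schwarz inequality gives $\|\hat M_{\mu\mu'}\|^2\le6w_\mu w_{\mu'}$. The repulsive channels 1--3 therefore have a total norm below $95$. It suffices to show that the attractive channels exceed this value for each total projection $M=m_A+m_B$.

For $M\neq0$, channel 5 is enough. From (\ref{dk}), the eigenvalues of $\frac{15}8\hat{\cal D}_5$ are $0.5$ for $|M|=3$, $\{0.1,0.9\}$ for $|M|=2$, and $\{0.1,0.3,1.2\}$ for $|M|=1$. Hence $6070\,\hat{\cal D}_5>323$ on these states.

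For $M=0$ we use the states $(\ket{m,-m}\pm\ket{-m,m})/\sqrt2$ with $m=3/2,\,1/2$. The symmetric and antisymmetric blocks are
\begin{align}
\tfrac{75}{4}\hat{\cal D}_4&=\begin{pmatrix}1&-0.48\\-0.48&0.24\end{pmatrix}\oplus\begin{pmatrix}1&-0.32\\-0.32&0.88\end{pmatrix},\nonumber\\
\tfrac{15}{8}\hat{\cal D}_5&=\begin{pmatrix}0.05&-0.15\\-0.15&0.45\end{pmatrix}\oplus\begin{pmatrix}0.05&-0.25\\-0.25&1.25\end{pmatrix},\nonumber\\
\tfrac{25}{8}\hat{\cal D}_6&=\begin{pmatrix}1.65&0.63\\0.63&2.61\end{pmatrix}\oplus\begin{pmatrix}1.65&0.57\\0.57&1.17\end{pmatrix}.
\end{align}
The smallest eigenvalues of $2827\hat{\cal D}_4+6070\hat{\cal D}_5+32\hat{\cal D}_6$ in the two blocks are $113$ and $150$, both above $95$. Thus $\hat C<0$. This holds for all $\theta$, because a rotation preserves the spectrum.

It remains to evaluate $\bar C(\theta)$. In the clock state $\ket b$, the electronic projections $m=\pm1/2$ are paired with the nuclear projections $\mp1/2$. Light polarized along $z$ preserves both. Tracing out the nucleus therefore leaves each electron in an equal mixture of $m=\pm1/2$, which we use in place of the coherent superposition of \cite{Vybornyi2022}. For $j=1/2$ this mixture is rotationally invariant, so $\bar C$ is isotropic.

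For $j=3/2$, the Cartesian averages in this mixture are
\begin{equation}
\langle\hat t^{\mu\dagger}_i\hat t^\mu_k\rangle=w_\mu\left[\tfrac13\delta_{ik}+A_\mu\left(\delta_{iz}\delta_{kz}-\tfrac13\delta_{ik}\right)\right].
\end{equation}
The $q=0$ fractions of the weights are $2/3$, $1/15$ and $2/5$ for $p_{1/2}$, $p_{3/2}$ and $f_{5/2}$, which gives $A_\mu=1/2$, $-2/5$ and $1/10$. Contraction with the dipolar tensor $\delta_{ik}-3R_iR_k/R^2$ yields
\begin{align}
\frac{\langle\hat{\cal D}\rangle}{2w_\mu w_{\mu'}}={}&\frac23+\frac{A_\mu+A_{\mu'}}3\,(3\cos^2\theta-1)\nonumber\\
&+A_\mu A_{\mu'}(9\cos^4\theta-8\cos^2\theta+1).
\end{align}
Summing over (\ref{channels}), we find $\bar C=-(1424+502\cos^2\theta+988\cos^4\theta)$, which is (\ref{cd}). This first moment governs weak crosstalk and differs from the mean blockade shift plotted in \cite{Vybornyi2022}.

\end{document}
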